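\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{W}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Superlinear Signal-to-Noise Ratio and Sharp Growth Laws
in Monostable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the signal-to-noise ratio of a periodically modulated
monostable system can diverge as any positive power of the noise level
$D$, whereas the known scaling laws give exponents smaller than one.
The potential and the output are fixed smooth functions, and the signal
need be neither weak nor slow. Superlinear growth requires a nonconvex
potential. In a convex well of thermal width $L$, the best ratio over
all outputs is at most of order $D/L^2$, and it diverges if and only if
the potential grows faster than a parabola. For steep walls it is
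asymptotic to $3\pi D/(4L^2)$, whatever the depth of the modulation.
\end{abstract}

\maketitle

Noise can improve the transmission of a periodic signal through a
nonlinear system. This effect, known as stochastic resonance
\cite{Benzi,RMP}, is usually identified by a peak of the
signal-to-noise ratio (SNR) as a function of the noise level $D$.
Vilar and Rub\'{\i} \cite{VR96} found that the SNR may instead grow
without bound. For a potential $x^{2n+2}$ of modulated strength they
obtained $\SNR\propto D^{n/(n+1)}$, from a scaling argument that assumes
the existence of a low-frequency limit. They later showed that the SNR
depends on the choice of the output \cite{VR97}, and treated static and
modulated forces with different powers, again finding exponents below
one \cite{VR99}. Resonances also occur in monostable systems with
additive signals \cite{Evst,Agudov}. Bounds on the SNR of arbitrary
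outputs have been derived recently for the linear response around a
steady state \cite{Dechant,Kwon}. In this letter we ask how fast the SNR
can grow at finite signal amplitude. We prove that every positive
exponent occurs, so that linear growth is not a limit for monostable
systems. We also prove that it is a limit for convex potentials, for
which we find the optimal growth law and, in the case of steep walls,
its exact constant.

We consider an overdamped particle obeying
\begin{equation}
\label{model}
\frac{dx}{dt}=-h(t)W'(x)+\xi(t),\qquad h(t)=k(1+\alpha\sin\omega_0t),
\end{equation}
with $k,\omega_0>0$ and $0<\alpha<1$. The noise is Gaussian and
centered, with $\av{\xi(t)\xi(t')}=D\delta(t-t')$. We call $W$ a
\emph{well} if it is smooth and even, $W(0)=0$, $W'(x)>0$ for $x>0$, and
$W$ grows at least as a positive power of $|x|$. The system is then
monostable at all times. The model of Ref.~\cite{VR96} is
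$W=x^{2n+2}/(2n+2)$. Brackets denote averages in the time-periodic state
and a bar denotes the average over a period. An \emph{output} is any
real, measurable, locally bounded function $v(x)$ with
$\overline{\av{|v|}}<\infty$.

For a function $f(x,t)$ with the period of the signal, and an
observation time $\Theta$ equal to a whole number of periods, let
\begin{equation}
Y[f]=\int_0^\Theta e^{-i\omega_0t}f(x(t),t)\,dt,\qquad
m[f]=\frac{\av{Y[f]}}{\Theta},\qquad
Q[f]=\limsup_{\Theta\to\infty}\frac{\mathrm{Var}\,Y[f]}{\Theta}.
\end{equation}
The period-averaged power spectrum of $v$ has a line of weight
$2\pi|m[v]|^2$ at $\omega_0$, over a background of height $Q[v]$. The
SNR of Ref.~\cite{VR96} is therefore
\begin{equation}
\SNR[v]=2\pi|m[v]|^2/Q[v],
\end{equation}
and we set it to zero if $m[v]=0$. All our results remain true with the
lower limit in the definition of $Q[v]$, so nothing has to be assumed
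about the existence of the limit.

Our first result is that \emph{for every $b>0$ there exist a well $W$
and a smooth, polynomially bounded output $v$, both independent of $D$,
$k$, $\alpha$ and $\omega_0$, such that}
\begin{equation}
\label{A}
\SNR[v]\asymp D^{\,b}\qquad(D\to\infty)
\end{equation}
\emph{for all fixed $k$, $\alpha$ and $\omega_0$.} Here $\asymp$ means
that the ratio of the two sides stays between positive constants.

The second result involves the thermal width $L$, defined by $kW(L)=D$.
\emph{There are constants $c,C>0$, depending only on $\alpha$, such that
in every convex well}
\begin{align}
\SNR[v]&\le C\,D/L^2 &&\text{for all $v$, $D$ and $\omega_0$},
\label{Bup}\\
\SNR[xW']&\ge c\,D/L^2 &&\text{whenever $\omega_0L^2/D\le c$}.
\label{Blow}
\end{align}
We call a convex well \emph{steep} if $W(\lambda x)/W(x)\to\infty$ as
$x\to\infty$ for every $\lambda>1$. The third result is that \emph{in
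every steep well, for fixed $k$, $\alpha$ and $\omega_0$,}
\begin{equation}
\label{C}
\lim_{D\to\infty}\ \frac{L^2}{D}\,\sup_v\SNR[v]=\frac{3\pi}{4}.
\end{equation}

Before proving these laws, let us see what they imply for convex wells.
Since $D/L^2=kW(L)/L^2$, some output has a divergent SNR if and only if
$W(x)/x^2\to\infty$. Since $L\to\infty$, the growth is always slower
than linear, although it comes as close to linear as we wish when $L$
diverges slowly enough. For $W\propto x^{2n+2}$ with $n>0$, the law
$D^{n/(n+1)}$ is established for the output $x^{2n+2}$, and no output
improves the exponent, even if it is readjusted at each noise level. For
$W=e^{x^2}-1$ the best SNR is asymptotic to $3\pi D/(4\ln D)$.

Note that the limit (\ref{C}) does not contain $\alpha$. By contrast,
the inequality of Ref.~\cite{Dechant} gives, to leading order in
$\alpha$, $\SNR\le\pi k^2\alpha^2\av{W'^2}/(2D)$. For $W=e^{x^2}-1$ this
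is of order $\alpha^2D$. At high noise, linear response thus gives
neither the amplitude dependence nor the growth rate of the best SNR.

The proofs rest on three estimates valid for any well. We write $T=D/2$
and $h_\pm=k(1\pm\alpha)$; primes denote derivatives in $x$, and $c,C$
are positive constants that may change from line to line. By the
symmetry $x\to-x$, the odd part of an output carries no signal and is
uncorrelated with the even part. It only adds noise, so we keep to even
functions and work with $|x|$, which obeys Eq.~(\ref{model}) with
reflection at the origin. Its density $\rho(x,t)$ is smooth and
positive. Together with $F=\int_x^\infty\rho\,dy$, it satisfies
\begin{equation}
\label{FP}
\partial_t\rho=(hW'\rho+T\rho')',\qquad
\partial_tF=TF''+hW'F'.
\end{equation}

The first estimate compares $\rho$ with the equilibrium densities
$\rho_\pm=e^{-h_\pm W/T}/Z_\pm$ on the half line, whose tails and
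averages we denote by $F_\pm$ and $\av{\cdot}_\pm$. Solutions driven by
the same noise stay ordered, and a larger $h$ gives a smaller solution
\cite{IW}. The periodic state is the monotone limit of the solutions
started at the origin in the remote past, and therefore
\begin{equation}
\label{order}
F_+(x)\le F(x,t)\le F_-(x).
\end{equation}
The three functions equal one at $x=0$, so that
$1/Z_-\le\rho(0,t)\le1/Z_+$. Averaging the second of Eqs.~(\ref{FP})
over a period gives $T\bar\rho\,'=-W'\,\overline{h\rho}$. Since
$h_-\le h\le h_+$, it follows that
\begin{equation}
\label{rhobar}
e^{-h_+W/T}/Z_-\le\bar\rho\le e^{-h_-W/T}/Z_+ .
\end{equation}

The second estimate is a version of the usual martingale decomposition
of time integrals \cite{KV}. Let $\mathcal D=\partial_t-i\omega_0$.
Suppose that $\phi(x,t)$ is periodic and $C^1$ in $t$ and $C^2$ in $x$,
that $\phi'(0,t)=0$, that $\phi$ and $\phi'$ are polynomially bounded,
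and that
\begin{equation}
\label{corr}
\mathcal A\phi\equiv\mathcal D\phi+T\phi''-hW'\phi'
=\mu(t)-v(x)+f(x,t).
\end{equation}
It\^o's formula for $e^{-i\omega_0t}\phi$ gives
$Y[v]=Y[\mu]+Y[f]+\int_0^\Theta e^{-i\omega_0t}\phi'\xi\,dt$, up to a
boundary term of zero mean and bounded variance. The term $Y[\mu]$ is
not random, and the stochastic integral has variance
$\Theta D\overline{\av{|\phi'|^2}}$. Hence
\begin{equation}
\label{ito}
m[v]=m[\mu]+m[f],\qquad
\Bigl|\,Q[v]^{1/2}-\bigl(D\,\overline{\av{|\phi'|^2}}\bigr)^{1/2}\Bigr|
\le Q[f]^{1/2}.
\end{equation}

The third estimate controls the remainder $f$. If $|f(x,t)|\le R(x)$,
with $R$ continuous, nondecreasing and polynomially bounded, then
\begin{equation}
\label{noise}
Q[f]\le8\av{R\Lambda}_-=8T\av{\Lambda'^2}_-,\qquad
\Lambda(x)=\int_0^x\frac{dy}{T\rho_-(y)}\int_y^\infty R\rho_-\,dy'.
\end{equation}
The equality is an integration by parts. To prove the inequality, note
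that $\Lambda'\ge0$ and $T\Lambda''-h_-W'\Lambda'=-R$, so that
$T\Lambda''-hW'\Lambda'\le-R$ at all times. By It\^o's formula, the mean
integral of $R$ along a path started at $x$, up to its first visit to
the origin, is at most $\Lambda(x)$. Now start two paths at time $t$
from independent samples $x_1,x_2$ of $\rho(\cdot,t)$, drive them with
the same noise, and let $x_*=\max(x_1,x_2)$. The paths stay ordered and
coincide once the upper one reaches the origin. The covariance of $f$ at
times $t$ and $t'>t$ is half the mean product of the differences of $f$
between the two paths at those times, one of them conjugated. The
integral of its modulus over $t'>t$ is thus at most
$\frac12\av{2R(x_*)\,2\Lambda(x_*)}\le4\av{R\Lambda}_-$, where we used
Eq.~(\ref{order}). Counting both orders of $t$ and $t'$ gives
Eq.~(\ref{noise}).

We now construct the systems that obey Eq.~(\ref{A}). The well is a
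broad one in which half of the rise is concentrated in thin steps, which
become thinner and denser away from the origin. The output measures the
drop of the density across the steps. Its mean is close to $h(t)/T$, and
its noise comes mainly from the central region, where the steps are
coarse. Raising $D$ empties that region.

Given $b$, set $\nu=1/(1+b)$, take an integer $N\ge3/(2\nu)$, and let
$M=2N+5$. The points $x_j=3j^{1/(M+1)}$, $j\ge1$, have spacings
$\ell_j=x_{j+1}-x_j<1$, with $\ell_j\asymp x_j^{-M}$. Take a smooth
$\theta\ge0$ of unit integral, compactly supported in $(0,1)$, and
define
\begin{equation}
\label{well}
\sigma(x)=\sum_{j\ge1}\frac1{\ell_j}\,
\theta\Bigl(\frac{x-x_j}{\ell_j^2}\Bigr),\qquad
W'(x)=x^{\nu-1}\,[1+\sigma(x)]\quad(x\ge3).
\end{equation}
On $(0,3)$ we continue $W'$ as a smooth positive function, equal to $x$
near the origin and \emph{nowhere analytic on $(1,2)$}. On that interval
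one may use a large constant plus the classical example
$\sum_j\exp(-2^{j/2})\cos(2^jx)$.

The $j$th spike of $\sigma$ has area $\ell_j$ and width at most
$\ell_j^2$. Consequently the functions
\begin{equation}
p_0(x)=\int_3^x(1-\sigma)\,dy,\qquad s_0=-\sigma/W'
\end{equation}
satisfy $p_0'=1+W's_0$ and $p_0=O(x^{-M})$. Moreover $s_0$ vanishes
outside the spikes and $|s_0|\le x$ on them, so that
$\int_x^\infty|s_0|\,dy=O(x^{2-M})$ and $\int_0^\infty s_0^2\,dx<\infty$.
Writing $1+\sigma=2-p_0'$ and integrating by parts, we find
\begin{equation}
\label{env}
W(x)=2x^\nu/\nu+O(1).
\end{equation}
In particular $W$ is a well, and its increments over unit intervals are
bounded. Each of the operators
\begin{equation}
(\X u)(x)=-\int_x^\infty u\,dy,\qquad
(\Y u)(x)=-\int_x^\infty uW'\,dy
\end{equation}
therefore maps functions that are $O(x^{-r})$, $r>1$, to functions that
are $O(x^{1-r})$.

The output is
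\begin{equation}
\label{output}
v=-s',\qquad s=s_0+\psi,
\end{equation}
where $\psi$ is real, smooth and compactly supported in $(1,2)$. This
$v$ is smooth and polynomially bounded, and it vanishes near the origin.
The function $p=p_0+\Y\psi$ satisfies $p'=1+W's$. We choose $\psi$ so
that
\begin{equation}
\label{cond}
(Ap)(0)=0,\qquad(A\X^2s)(0)=0
\end{equation}
for every product $A$ of at most $N-1$ factors $\Y$ and $\X^2$,
including the identity. These conditions do not involve $D$, $k$,
$\alpha$ or $\omega_0$.

To see that such a $\psi$ exists, observe that Eqs.~(\ref{cond})
prescribe the numbers $(B\psi)(0)$ for finitely many distinct nonempty
words $B$ in the letters $\X$ and $\Y$, namely $B=A\Y$ and $B=A\X^2$.
Define iterated integrals by $I_\emptyset=1$,
$I_{B\X}=\int_0^xI_B\,dy$ and $I_{B\Y}=\int_0^xI_BW'\,dy$. By Fubini's
theorem, $(B\psi)(0)=\pm\int\psi I_B'\,dx$. The conditions can thus be
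met if the derivatives $I_B'$, $B\ne\emptyset$, are linearly independent
on $(1,2)$. This is the case if the $I_B$, including $I_\emptyset$, are
independent there.

Independence results of this kind are familiar for hyperlogarithms
\cite{DDMS}; here a direct argument suffices. Suppose there is a
nontrivial linear relation on $(1,2)$, and take one whose longest word
has the least possible length $l\ge1$. Its derivative reads
$K_1+W'K_2=0$, where $K_1$ and $K_2$ are combinations of the $I_B$ of
length less than $l$, with coefficients not all zero. If $K_2\ne0$ at
some point, then $W'=-K_1/K_2$ nearby. The $I_B$ of length less than $l$
then solve an autonomous differential system with a rational right-hand
side. They are therefore analytic near that point, and so is $W'$,
contrary to its definition. Hence $K_2\equiv0$ and $K_1\equiv0$ on
$(1,2)$. One of these is a shorter nontrivial relation, which is a
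contradiction. This proves that $\psi$ exists.

Next we solve Eq.~(\ref{corr}) in powers of $1/T$, taking $T\ge1$. The
constants in this computation may depend on everything except $T$.
Define
\begin{equation}
u_0=s,\qquad u_1=hp+i\omega_0\X^2s,\qquad
u_{j+1}=h\Y u_j-\mathcal D\X^2u_j\quad(1\le j<N).
\end{equation}
For $1\le j\le N$, $u_j$ is a combination of the functions $Ap$ and
$A\X^2s$, where $A$ has $j-1$ factors. The coefficients are
trigonometric polynomials in $t$. Hence $u_j(0,t)=0$ by
Eqs.~(\ref{cond}), and both $u_j$ and $\partial_tu_j$ are
$O(x^{2j+1-M})=O(x^{-4})$. The combination
$u_{j+1}'+\mathcal D\X u_j-hW'u_j$ equals $h$ for $j=0$ and vanishes for
$1\le j<N$. Therefore
\begin{equation}
\label{tele}
\mathcal A\sum_{j=0}^NT^{-j-1}\X u_j
=\frac hT-v+T^{-N-1}\left(\mathcal D\X u_N-hW'u_N\right).
\end{equation}
The last term is large inside the steps. We remove it by means of
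\begin{equation}
z(x,t)=-T^{-N-2}\,h\int_x^\infty W'(y)\,u_N(y,t)\,
e^{-h[W(y)-W(x)]/T}\,dy,
\end{equation}
which solves $Tz'-hW'z=T^{-N-1}hW'u_N$. Both $z$ and $\partial_tz$ are
bounded by $CT^{-N-2}(1+x)^{-3}$, because $e^{-w}$ and $we^{-w}$ are
bounded for $w\ge0$. Let $\eta$ be smooth, with $\eta(0)=1$ and $\eta=0$
for $x\ge1$, and put
\begin{equation}
\phi=\sum_{j=0}^NT^{-j-1}\X u_j+\X\,[z-z(0,t)\eta].
\end{equation}
Then $\phi'(0,t)=0$, and Eq.~(\ref{corr}) holds with $\mu=h/T$ and
\begin{equation}
f=T^{-N-1}\mathcal D\X u_N+\mathcal D\X\,[z-z(0,t)\eta]
-z(0,t)\,(T\eta'-hW'\eta).
\end{equation}
The preceding bounds give
\begin{equation}
\label{small}
|f|\le CT^{-N-1},\qquad|\phi'-s/T|\le CT^{-2}(1+x)^{-3}.
\end{equation}

It remains to evaluate the signal and the noise. By Eq.~(\ref{env}), the
Boltzmann factors differ from those of a pure power by factors bounded
above and below uniformly in $T\ge1$. Rescaling $x$ by $T^{1/\nu}$ then
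gives $Z_\pm\asymp T^{1/\nu}$ and
$\int F_-^2/\rho_-\,dx\asymp T^{2/\nu}$. Since $0<\int s^2dx<\infty$,
Eq.~(\ref{rhobar}) yields $\overline{\av{s^2}}\asymp T^{-1/\nu}$ and
$\overline{\av{(1+x)^{-6}}}\le CT^{-1/\nu}$. From Eq.~(\ref{small}), and
from Eq.~(\ref{noise}) with constant $R$, we obtain
\begin{equation}
D\,\overline{\av{|\phi'|^2}}\asymp T^{-1-1/\nu},\qquad
Q[f]\le CT^{2/\nu-2N-3}\le CT^{-3-1/\nu}.
\end{equation}
Equation (\ref{ito}) now shows that $Q[v]\asymp T^{-1-1/\nu}$ and
$|m[v]|=k\alpha/(2T)+O(T^{-N-1})$. Hence
$\SNR\asymp T^{1/\nu-1}=T^b$, which is Eq.~(\ref{A}).

We turn to convex wells, and set $k=1$ by absorbing it into $W$. We have
$W\le D$ for $x\le L$ and, by convexity, $W\ge Dx/L$ for $x\ge L$. Thus
$Z_\pm\asymp L$ and $\av{x^j}\le\av{x^j}_-\le CL^j$ for $1\le j\le4$,
with constants depending only on $\alpha$. The essential consequence of
convexity is the pointwise bound
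\begin{equation}
\label{hazard}
\rho(x,t)\ge F(x,t)/Z_- .
\end{equation}
Indeed, by Eqs.~(\ref{FP}) the periodic function $H=\rho-F/Z_-$ obeys
$\partial_tH-TH''-hW'H'=hW''\rho\ge0$. It is nonnegative at $x=0$, and
$H\ge-F_-/Z_-$, which tends to zero at infinity. If $H$ were negative
somewhere, it would attain a negative minimum at some $x>0$. The strong
minimum principle \cite{PW} would then make it a negative constant at
earlier times, contradicting $H(0,t)\ge0$.

To bound the SNR of all outputs at once we use the Cram\'er-Rao
inequality for paths, as in Ref.~\cite{DS}. We mix the periodic state
with a static profile, a device related to one used for current
fluctuations in Ref.~\cite{KSP}. Let $g(x)$ be smooth, even and
compactly supported, with $\int_0^\infty g\,dx=1$, and let
$G=\int_x^\infty g\,dy$. For a smooth, real, periodic $a(t)$ define
\begin{equation}
\label{J}
\rho_\epsilon=\rho+\epsilon a\,(g-\rho),\qquad
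J=a\,(hW'g+Tg')+\dot a\,(G-F).
\end{equation}
Substitution gives
$\partial_t\rho_\epsilon=(hW'\rho_\epsilon+T\rho_\epsilon'-\epsilon J)'$,
with $J(0,t)=0$. This is the Fokker-Planck equation with an additional
force $\epsilon J/\rho_\epsilon$. By Eq.~(\ref{hazard}), $J/\rho$ is
bounded, and so is this force for small $\epsilon$. Probability
solutions of such an equation are determined by their initial value
\cite{BKRS}. The perturbed process started from
$\rho_\epsilon(\cdot,0)$ therefore has density $\rho_\epsilon$ at all
times.

By Girsanov's formula \cite{IW}, its likelihood ratio on $[0,\Theta]$ is
$1+\epsilon\Sigma+o(\epsilon)$ in mean square, where
\begin{equation}
\Sigma=a(0)\Bigl(\frac g\rho-1\Bigr)\Big|_{t=0}
+\frac1D\int_0^\Theta\frac J\rho\,\xi\,dt
\end{equation}
has zero mean. We may assume that $Y[v]$ has finite variance, since
otherwise there is nothing to bound. Differentiating its mean at
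$\epsilon=0$ gives
\begin{equation}
\av{Y[v]\Sigma}=\Theta\;\overline{e^{-i\omega_0t}\,a\,
\Bigl({\textstyle\int_0^\infty}gv\,dx-\av v\Bigr)} .
\end{equation}
Both sides are linear in $a$, so the identity extends to complex $a$. If
$\overline{e^{-i\omega_0t}a}=0$, the term containing $g$ drops out. The
Cauchy-Schwarz inequality then yields, as $\Theta\to\infty$,
\begin{equation}
\label{CR}
\Bigl|\,\overline{e^{-i\omega_0t}a\av v}\,\Bigr|^2
\le\frac{Q[v]}{D}\,\|J\|^2,\qquad
\|J\|^2\equiv\overline{\int_0^\infty\frac{|J|^2}{\rho}\,dx}.
\end{equation}

Take $a=1$ and $g(x)=\hat g(x/L)/L$, with $\hat g$ fixed and supported
in $[-\frac12,\frac12]$. For $x\le L/2$, convexity gives $W'\le2D/L$,
so that $|J|\le CD/L^2$. In the same range, Eqs.~(\ref{order}) and
(\ref{hazard}) give $\rho\ge F_+(L/2)/Z_-\ge c/L$. Hence
$\|J\|^2\le CD^2/L^2$, which proves Eq.~(\ref{Bup}).

For the lower bounds we first simplify Eq.~(\ref{noise}). Convexity
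implies $W(x+y)\ge W(x)+W(y)$ for $x,y\ge0$. It follows that
$F_-\le Z_-\rho_-$ and that $\Lambda$ is polynomially bounded. Then
$\av{\Lambda^2}_-=2\int\Lambda\Lambda'F_-\,dx
\le2Z_-\av{\Lambda\Lambda'}_-$, which gives the Hardy inequality
$\av{\Lambda^2}_-\le4Z_-^2\av{\Lambda'^2}_-
=4Z_-^2\av{R\Lambda}_-/T$. Combining it with
$\av{R\Lambda}_-^2\le\av{R^2}_-\av{\Lambda^2}_-$, we obtain
\begin{equation}
\label{noise2}
Q[f]\le32\,Z_-^2\av{R^2}_-/T .
\end{equation}

Consider now, for a bounded smooth function $q$, the output and the
auxiliary function given by
\begin{equation}
\label{family}
v=xW'\,q(W/T),\qquad\phi'=x\,\kappa(W/T,h),\qquad
\kappa(E,h)=\int_0^\infty q(E+w)\,e^{-hw}\,dw,
\end{equation}
with $\phi(0,t)=0$. The mean of $|v|$ is finite by Eq.~(\ref{rhobar}).
Since $\partial_E\kappa=h\kappa-q$, Eq.~(\ref{corr}) holds with
\begin{equation}
\label{fconv}
\mu=T\kappa_0,\qquad f=T\,[\kappa(W/T,h)-\kappa_0]+\mathcal D\phi,
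\qquad\kappa_0(t)\equiv\kappa(0,h(t)).
\end{equation}
For $q=1$ we have $\kappa=1/h$ and $|f|\le C\omega_0x^2$. Writing
$\delta=\omega_0L^2/D$, we get $|m[f]|\le CD\delta$,
$Q[f]\le CDL^2\delta^2$ and $D\overline{\av{\phi'^2}}\le CDL^2$. On the
other hand, $|m[\mu]|=T[(1-\alpha^2)^{-1/2}-1]/\alpha$. For small
$\delta$, Eq.~(\ref{ito}) thus gives $|m[v]|\ge cD$ and $Q[v]\le CDL^2$,
which proves Eq.~(\ref{Blow}).

The last case is that of steep wells, which at high noise resemble a
box. Let $y=x/L$ and $D\to\infty$. Steepness implies $W/x^2\to\infty$,
so that $\delta\to0$. It also implies that $W(Ly)/T$ tends to zero for
$y<1$ and to infinity for $y>1$. By dominated convergence and
Eq.~(\ref{order}), $F(Ly,t)\to\max(1-y,0)$ uniformly in $y$ and $t$. By
convexity $LW'(Ly)\le W(Ly')/(y'-y)$ for $y<y'<1$, so the scaled force
$\beta=hLW'(Ly)/T$ tends to zero uniformly on compact subsets of
$[0,1)$.

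The density converges as well. The difference $\Delta=F(Ly,t)-(1-y)$
vanishes at $y=0$, has $\Delta_y=1-L\rho$, and satisfies
$(L^2/T)\,\partial_t\Delta=\Delta_{yy}+\beta(\Delta_y-1)$. Multiply this
equation by $\zeta^2\Delta$, where $\zeta(y)$ is smooth with compact
support in $[0,1)$, integrate over $y$, and average over a period. The
time derivative drops out, leaving
\begin{equation}
\overline{\int\zeta^2\Delta_y^2\,dy}
=\overline{\int\left[\beta\zeta^2\Delta(\Delta_y-1)
-2\zeta\zeta_y\Delta\Delta_y\right]dy}.
\end{equation}
Since $\Delta\to0$ uniformly, the Cauchy-Schwarz inequality shows that
the left side tends to zero. Thus $L\rho\to1$ in mean square, over a
period and on compact subsets of $[0,1)$. By Eq.~(\ref{hazard}), $L\rho$
is bounded away from zero on those sets, so $1/(L\rho)\to1$ in the same
sense.

We now apply Eq.~(\ref{CR}) to an output with $m=m[v]\ne0$, taking
$\hat g$ compactly supported in $(-1,1)$ and
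\begin{equation}
a(t)=1+(m/m^*)\,e^{2i\omega_0t}.
\end{equation}
Because $\av v$ is real, the left side of Eq.~(\ref{CR}) is $4|m|^2$.
Since $\overline{|a|^2}=2$, the main term of $J$ gives
$\|aTg'\|^2=(2T^2/L^2)[\int_0^1\hat g_y^2\,dy+o(1)]$. The other two terms
are negligible. First, $\|ahW'g\|^2=o(T^2/L^2)$, because $\beta\to0$.
Second, Eq.~(\ref{hazard}) gives
$\int F^2/\rho\,dx\le Z_-\av x\le CL^2$ and
$\int G^2/\rho\,dx=O(L^2)$, so that
$\|\dot a(G-F)\|^2=O(\omega_0^2L^2)=O(\delta^2T^2/L^2)$. All these
estimates are uniform in $v$. Therefore
\begin{equation}
\limsup_{D\to\infty}\frac{L^2}{D}\sup_v\SNR[v]
\le\frac\pi4\int_0^1\hat g_y^2\,dy .
\end{equation}
The parabola $\frac32(1-y^2)$ vanishes at $y=\pm1$, so it is a limit of
admissible functions $\hat g$ in the Sobolev space $H^1$. For it the
integral equals $3$, which gives the upper bound $3\pi/4$.

To reach this value we use the family (\ref{family}) with
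\begin{equation}
q(E)=e^{-\gamma E}\,[1-(\gamma+1)E],\qquad\text{for which}\qquad
\kappa_0=\frac{h-1}{(h+\gamma)^2}.
\end{equation}
For fixed $\gamma>0$, the functions $\kappa$, $\partial_E\kappa$ and
$\partial_h\kappa$ are bounded. Equation (\ref{fconv}) then gives
$|f|\le R=C_\gamma[\min(W,T)+\omega_0x^2]$. The law of $x/L$ tends to
the uniform law on $[0,1]$, with bounded fourth moment, and $W/T\to0$ in
probability. This holds under $\rho_-$ and, uniformly in $t$, under
$\rho$. Hence $\av{R^2}_-=o(T^2)$, so that $m[f]=o(T)$ and, by
Eq.~(\ref{noise2}), $Q[f]=o(TL^2)$. For the same reasons
$\overline{\av{\phi'^2}}=\frac13L^2[\,\overline{\kappa_0^2}+o(1)]$.
Equation (\ref{ito}) now yields
\begin{equation}
\lim_{D\to\infty}\frac{L^2}{D}\,\SNR[v]
=\frac{3\pi}{2}\,\frac{|m[\kappa_0]|^2}{\overline{\kappa_0^2}} .
\end{equation}
As $\gamma\to\infty$, $\gamma^2\kappa_0\to\alpha\sin\omega_0t$ and the
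last quotient tends to $\frac12$. This completes the proof of
Eq.~(\ref{C}).

In conclusion, one degree of freedom with additive white noise and a
single minimum suffices for the SNR to diverge with any positive
exponent. The sublinear laws of Ref.~\cite{VR96} reflect the convexity
of the potential. In a convex well the SNR is limited by the inverse of
the diffusion time across the well, however the output is chosen.
Exceeding this limit has a price in our examples, since both the force
and the output vary on ever finer scales far from the origin. Our
results concern growth at high noise, and we have not shown that the SNR
increases monotonically at every $D$. It also remains open whether a
single well and a single output can give a growth faster than every
power of the noise level.

\end{document}
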